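\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
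\newcommand{\bX}{\mathbf{X}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\dd}{\,{\rm d}}

\title{A Short Existence Proof for the Incremental\\ Signorini-Coulomb Problem in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballard and Iurlano proved that the two-dimensional time-incremental contact problem with Coulomb friction has a solution for every friction coefficient in isotropic elasticity, and below a critical friction coefficient in anisotropic elasticity. In this article, their theorem is given a short proof, under the same hypotheses and for both cases at once. The mapping that sends a prescribed friction threshold to the resulting contact pressure is shown to be compact, so that Schauder's theorem applies. Compactness follows from one pointwise estimate, obtained by testing the equilibrium equations with Flamant's explicit solution. No pseudomonotone operator, Green function of the body, $L^p$ regularity theory or Fourier analysis is needed. The proof also provides a closed formula for the critical friction coefficient.
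\end{abstract}

\section{Introduction}

When an elastic body is pressed against a rough obstacle, the contact pressure sets the friction threshold, and friction in turn modifies the contact pressure. The equilibrium problem is therefore a fixed point problem. The difficulty in solving it is a lack of compactness, which was for a long time overcome only for small friction coefficients. In two dimensions, that restriction was removed by Ballard and Iurlano~\cite{BI}. This article gives a simpler proof of their existence theorem.

We first recall the problem and its history, and then outline the argument.

\subsection{Formulation of the incremental problem}

A linearly elastic body occupies a bounded domain $\Omega\subset\mathbb{R}^2$. A displacement $\bu$ produces the strain $\eps(\bu):=(\nabla\bu+{}^t\nabla\bu)/2$ and the stress $\boldsymbol\sigma(\bu):=\bL\eps(\bu)$. The body is clamped on a part $\Gamma_U$ of its boundary, is loaded by forces $\mathbf F$ in $\Omega$ and $\mathbf T$ on a second part $\Gamma_T$, and may touch a rigid obstacle along the remaining part $\Gamma_C$. Let $\bn$ be the outward unit normal and $\btau$ the unit tangent obtained from it by a fixed quarter turn. The indices $n$ and $t$ denote components along these two vectors.

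The other data are the gap $g$, the friction coefficient $f\geq0$, and the tangential displacement $w$ at the previous time step. With $\mathbf t:=\boldsymbol\sigma(\bu)\bn$, the incremental Signorini-Coulomb problem reads:
\begin{equation}
\label{eq:problem}
\left\{\quad
\begin{aligned}
&\operatorname{div}\boldsymbol\sigma(\bu)+\mathbf F=\mathbf 0 &&\text{in }\Omega,\\
&\bu=\mathbf 0 &&\text{on }\Gamma_U,\\
&\mathbf t=\mathbf T &&\text{on }\Gamma_T,\\
&u_n\leq g,\qquad t_n\leq0,\qquad t_n(u_n-g)=0 &&\text{on }\Gamma_C,\\
&|t_t|\leq-ft_n,\qquad t_t(u_t-w)=ft_n|u_t-w|\qquad &&\text{on }\Gamma_C.
\end{aligned}
\right.
\end{equation}

\subsection{Historical background}

The fixed point approach originates with Duvaut and Lions~\cite{DL}: once the threshold $-ft_n$ is prescribed, problem~\eqref{eq:problem} becomes a convex minimization. Ne\v{c}as, Jaru\v{s}ek and Haslinger~\cite{NJH} and Jaru\v{s}ek~\cite{J} found a fixed point by proving extra regularity of the contact pressure. Eck and Jaru\v{s}ek~\cite{EJ} later combined such estimates with penalization. All these results assume that $f$ is small.

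Ballard and Iurlano~\cite[Theorems~2.13 and~3.12]{BI} proved existence in 2D under the condition $\sup f|\alpha|<1$. The function $\alpha$ is determined by $\bL$ and $\bn$, and it vanishes for isotropic materials. They write the problem as a variational inequality for the contact traction, show that its operator is coercive and of Leray-Lions type, and apply Br\'ezis's theorem on pseudomonotone operators. The hard step is a weak continuity property of the Neumann-to-Dirichlet operator. To obtain it, they construct the Green function of the body, isolate its singular part, and study how the remainder depends on the pole. The anisotropic case also requires a Fourier analysis of the half-plane, and a second Fourier computation to establish the regularity of $\alpha$. The same weak continuity property underlies their later work~\cite{BI2} on the evolution problem. We know of no other proof of their theorem.

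The article~\cite{BI} also shows that the condition on $f$ is sharp for a related problem, that of steady sliding. We do not revisit that example.

\subsection{Strategy of proof and organization of the article}

Two ideas are taken from~\cite{BI}. The first is to rewrite the friction law using the oblique direction $\bmm:=\btau-\alpha\bn$, because a point force along $\bmm$ causes no logarithmic singularity in the normal displacement. The second is to exploit the uniform convergence of the primitives of the tractions. The rest of the proof is simplified in three ways.
\begin{itemize}
\item We return to the mapping of Duvaut and Lions. The monotonicity of the contact condition bounds the distance between two pressures by the \emph{uniform} distance between the normal displacements due to the two friction forces. It is then enough to show that these displacements range in a compact subset of $L^\infty$, and to apply Schauder's theorem.
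\item That compactness is proved with a single test function, in the manner of Betti's reciprocity theorem. It is the half-plane solution for a point force, with coefficients frozen at the pole. At distance $r$ from the pole, its gradient is of order $1/r$ and freezing costs a factor $r$, so the errors are controlled by the $W^{1,1}$ norm of the displacement.
\item The test function is found in a few lines for any anisotropy, because its stress is purely radial. This classical fact is due to Flamant~\cite{F} for isotropic materials; see Lekhnitskii~\cite{L} for anisotropic ones, and Engl, Plucinsky and Tobasco~\cite{EPT} for a recent variational treatment. It gives a formula for $\alpha$ from which Lipschitz continuity is evident.
\end{itemize}

Section~\ref{sec:existence} contains the hypotheses and the fixed point argument, which ends with the existence result, Theorem~\ref{thm:main}. The compactness property is stated there as Theorem~\ref{thm:compact} and proved in Section~\ref{sec:compact}. Only textbook results are used without proof.

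\section{Existence in isotropic and anisotropic elasticity}
\label{sec:existence}

\subsection{Assumptions on the data and trace spaces}
\label{sec:data}

The hypotheses are those of~\cite{BI}.
\begin{itemize}
\item The open set $\Omega\subset\mathbb R^2$ is bounded, connected and $C^{1,1}$. The sets $\Gamma_U,\Gamma_T,\Gamma_C$ are disjoint and open in $\partial\Omega$, and their closures cover $\partial\Omega$. Moreover, $\Gamma_U$ has positive length, $\Gamma_C$ is a Lipschitz subset of $\partial\Omega$, and $\operatorname{dist}(\Gamma_U,\Gamma_C)>0$.
\item The tensor $\bL\in W^{1,\infty}(\Omega)$ acts on symmetric matrices as a symmetric, uniformly positive definite operator.
\item $\mathbf F\in L^2(\Omega;\mathbb R^2)$, $\mathbf T\in L^2(\Gamma_T;\mathbb R^2)$, $g,w\in H^{1/2}(\Gamma_C)$ and $0\leq f\in W^{1,\infty}(\Gamma_C)$.
\end{itemize}
We write $H:=H^{1/2}(\Gamma_C)$, denote its dual $H^{-1/2}(\Gamma_C)$ by $H^*$, and set:
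\begin{gather*}
V:=\bigl\{\bv\in H^1(\Omega;\mathbb R^2)\bigm|\bv=\mathbf 0\text{ on }\Gamma_U\bigr\},\\
a(\bu,\bv):=\int_\Omega\eps(\bu):\bL\eps(\bv),\qquad
\ell(\bv):=\int_\Omega\mathbf F\cdot\bv+\int_{\Gamma_T}\mathbf T\cdot\bv.
\end{gather*}
By Korn's inequality, $a$ is coercive on $V$. The trace operator maps $V$ continuously onto $H\times H$. Multiplication by a Lipschitz function is bounded on $H$, and hence on $H^*$. The functions $z^\pm:=\max\{\pm z,0\}$ satisfy $\|z^\pm\|_H\leq\|z\|_H$. The symbol $\odot$ denotes the symmetrized tensor product. Unless otherwise stated, constants $C$ depend only on the data.

Let $P$ be the closed convex cone of those $q\in H^*$ such that $\langle q,z\rangle\geq0$ for all nonnegative $z\in H$. By density, this is the same as being nonnegative as a distribution. We order $H^*$ by this cone and write $|\theta|\leq q$ for $-q\leq\theta\leq q$. Splitting $z$ into $z^+-z^-$, and using $\langle q,1\rangle\leq C\|q\|_{H^*}$, we have for all $z\in H$:
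\begin{equation}
\label{eq:dominated}
|\theta|\leq q\quad\implies\quad
|\langle\theta,z\rangle|\leq\langle q,|z|\rangle\leq C\|q\|_{H^*}\min\bigl\{\|z\|_H,\|z\|_{L^\infty(\Gamma_C)}\bigr\}.
\end{equation}

\begin{defi}
\label{def:alpha}
For $x\in\partial\Omega$ and a unit vector $\be$, the directional Young modulus $Y$ and its matrix of second moments $\bM$ are:
\[
Y(x,\be):=\frac1{(\be\otimes\be):\bL(x)^{-1}(\be\otimes\be)},\qquad
\bM(x):=\frac12\int_{|\be|=1}Y(x,\be)\,\be\otimes\be\dd\mathcal H^1(\be).
\]
On $\partial\Omega$, we set:
\[
\alpha:=\frac{\btau\cdot\bM^{-1}\bn}{\bn\cdot\bM^{-1}\bn},\qquad
\bmm:=\btau-\alpha\bn,\qquad v_m:=\bv\cdot\bmm=v_t-\alpha v_n.
\]
\end{defi}

The matrix $\bM$ is Lipschitz and uniformly positive definite, so $\alpha$ and $\bmm$ are Lipschitz. If $\bL(x)$ is isotropic, then $Y(x,\be)$ does not depend on $\be$, $\bM(x)$ is a multiple of the identity, and $\alpha(x)=0$. Remark~\ref{rem:alpha} shows that $\alpha$ is the function so named in~\cite{BI}. From now on, we assume:
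\begin{equation}
\label{eq:condition}
\sup_{\Gamma_C}f|\alpha|<1.
\end{equation}
This is no restriction for an isotropic material, homogeneous or not.

The mapping $\bv\mapsto(v_n,v_m)$ is continuous from $V$ onto $H\times H$, and so has a bounded linear right inverse. Therefore, every $\lambda\in V^*$ that vanishes on its kernel has a unique representation:
\begin{equation}
\label{eq:representation}
\lambda(\bv)=-\langle p,v_n\rangle+\langle\theta,v_m\rangle,\qquad\text{and}\qquad
\|p\|_{H^*}+\|\theta\|_{H^*}\leq C\|\lambda\|_{V^*}.
\end{equation}

\subsection{Existence by Schauder's theorem}

Following~\cite[Section~3.2]{BI}, we set:
\[
f_\pm:=\frac f{1\pm\alpha f},\qquad j(z):=f_+z^++f_-z^-,\qquad h:=w-\alpha g.
\]
By~\eqref{eq:condition}, the functions $f_\pm$ are nonnegative and Lipschitz. In the isotropic case, $\bmm=\btau$, $j(z)=f|z|$ and $h=w$.

For $q\in P$, consider the energy:
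\[
E_q(\bv):=\tfrac12a(\bv,\bv)-\ell(\bv)+\langle q,j(v_m-h)\rangle.
\]
The last term is nonnegative. It is also convex and bounded on bounded sets, hence continuous. Thus $E_q$ has a unique minimizer $\bu$ on the nonempty closed convex set $\{\bv\in V\mid v_n\leq g\}$, and for all $\bv$ in this set:
\begin{equation}
\label{eq:VI}
a(\bu,\bv-\bu)-\ell(\bv-\bu)+\bigl\langle q,j(v_m-h)-j(u_m-h)\bigr\rangle\geq0.
\end{equation}
In particular, $a(\bu,\cdot)-\ell$ vanishes on the fields with zero trace on $\Gamma_C$, so~\eqref{eq:representation} applies to it.

\begin{defi}
The \emph{state} associated with $q\in P$ is the triple $(\bu,p,\theta)\in V\times H^*\times H^*$, where $\bu$ is the above minimizer and:
\begin{equation}
\label{eq:equilibrium}
\forall\bv\in V,\qquad a(\bu,\bv)=\ell(\bv)-\langle p,v_n\rangle+\langle\theta,v_m\rangle.
\end{equation}
We set $S(q):=p$.
\end{defi}

\begin{prop}
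\label{prop:state}
The state associated with $q\in P$ satisfies:
\begin{gather}
u_n\leq g,\qquad p\geq0,\qquad\langle p,g-u_n\rangle=0,\label{eq:contact}\\
\mu_\pm:=f_\pm q\pm\theta\geq0,\qquad\bigl\langle\mu_\pm,(u_m-h)^\pm\bigr\rangle=0.\label{eq:friction}
\end{gather}
In particular, $|\theta|\leq Cq$. The mapping $S:P\to P$ is continuous and has bounded range.
\end{prop}

\pf For $z\in H$, let $G(z):=\langle\theta,z\rangle+\langle q,j(z)\rangle=\langle\mu_+,z^+\rangle+\langle\mu_-,z^-\rangle$. By~\eqref{eq:equilibrium}, inequality~\eqref{eq:VI} reads:
\[
\langle p,u_n-v_n\rangle+G(v_m-h)-G(u_m-h)\geq0,
\]
where $v_n\leq g$ and $v_m$ can be chosen independently in $H$. Take $v_m=u_m$, together with either $v_n=u_n-z$ for $z\geq0$, or $v_n=g$. This gives~\eqref{eq:contact}. Taking $v_n=u_n$ instead shows that the positively homogeneous functional $G$ attains its minimum at $u_m-h$. That minimum must be zero, which gives~\eqref{eq:friction}.

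Fix $\bv^0\in V$ with $v^0_n=g$ and $v^0_m=h$. Then $\frac12a(\bu,\bu)-\ell(\bu)\leq E_q(\bv^0)$, and the right-hand side does not depend on $q$. Hence $\|\bu\|_{H^1}\leq C$, and $\|p\|_{H^*}\leq C$ by~\eqref{eq:representation}.

Finally, let $(\bu',p',\theta')$ be the state associated with $q'\in P$. We test each of the two inequalities~\eqref{eq:VI} with the other minimizer and add them. Together with~\eqref{eq:representation}, this yields:
\[
\|p-p'\|_{H^*}^2\leq C\,a(\bu-\bu',\bu-\bu')\leq C\bigl\langle q-q',j(u'_m-h)-j(u_m-h)\bigr\rangle\leq C\|q-q'\|_{H^*}.
\]
So $S$ is continuous.\qed

It remains to show that $S$ is compact. This rests on the following property of the linear elastic problem, which is proved in Section~\ref{sec:compact}.

\begin{theo}
\label{thm:compact}
For $\theta\in H^*$, define $\bU\theta\in V$ and $L\theta\in H$ by:
\begin{equation}
\label{eq:defU}
\forall\bphi\in V,\quad a(\bU\theta,\bphi)=\langle\theta,\varphi_m\rangle,\qquad\qquad L\theta:=(\bU\theta)_n.
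\end{equation}
Let $(q^i)$ be a bounded sequence in $P$, and let $\theta^i\in H^*$ satisfy $|\theta^i|\leq q^i$. Then the functions $L\theta^i$ belong to $L^\infty(\Gamma_C)$, and a subsequence converges strongly in $L^\infty(\Gamma_C)$.
\end{theo}

\begin{coro}
\label{cor:compact}
The mapping $S$ sends bounded subsets of $P$ to relatively compact subsets of $H^*$.
\end{coro}

\pf Let $(\bu,p,\theta)$ and $(\bu',p',\theta')$ be two states. By~\eqref{eq:contact}:
\[
\langle p-p',u_n-u_n'\rangle=\langle p,g-u_n'\rangle+\langle p',g-u_n\rangle\geq0.
\]
The field $\bv:=\bU(\theta-\theta')-(\bu-\bu')$ satisfies $a(\bv,\bphi)=\langle p-p',\varphi_n\rangle$ for all $\bphi\in V$. Therefore:
\[
a(\bv,\bv)=\langle p-p',v_n\rangle\leq\langle p-p',L\theta-L\theta'\rangle.
\]
We bound the left-hand side from below by~\eqref{eq:representation}. We bound the right-hand side by~\eqref{eq:dominated}, using $|p-p'|\leq p+p'$ and the bounded range of $S$. The result is:
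\[
\|p-p'\|_{H^*}^2\leq C\,\|L\theta-L\theta'\|_{L^\infty(\Gamma_C)}.
\]
Now let $(q^i)$ be bounded in $P$. The associated states satisfy $|\theta^i|\leq Cq^i$. By Theorem~\ref{thm:compact} and the last inequality, $(S(q^i))$ has a Cauchy subsequence.\qed

We can now prove the existence theorem. Assertion~\textit{(i)} is the statement of~\cite[Theorem~3.12]{BI}, and for $\alpha=0$ that of~\cite[Theorem~2.13]{BI}. Assertion~\textit{(ii)} says that the solution satisfies the usual weak form of~\eqref{eq:problem}.

\begin{theo}
\label{thm:main}
Assume the hypotheses of Subsection~\ref{sec:data}, including~\eqref{eq:condition}. For $t\in K:=-P$, let $A^\alpha t\in H$ be the normal trace of the unique minimizer on $V$ of $\bv\mapsto E_{-t}(\bv)-\langle t,v_n\rangle$.
\begin{itemize}
\item[(i)] There exists $t\in K$ such that $\langle\hat t-t,A^\alpha t-g\rangle\geq0$ for all $\hat t\in K$.
\item[(ii)] There exist $\bu\in V$ and $t_n,t_t\in H^*$ such that:
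\begin{gather*}
\forall\bv\in V,\qquad a(\bu,\bv)=\ell(\bv)+\langle t_n,v_n\rangle+\langle t_t,v_t\rangle,\\
u_n\leq g,\qquad t_n\leq0,\qquad\langle t_n,u_n-g\rangle=0,\\
|t_t|\leq-ft_n,\qquad\langle t_t,u_t-w\rangle=\langle ft_n,|u_t-w|\rangle.
\end{gather*}
\end{itemize}
\end{theo}

\pf Schauder's theorem states that a continuous self-mapping of a nonempty closed convex subset of a Banach space has a fixed point if its range is relatively compact. By Proposition~\ref{prop:state} and Corollary~\ref{cor:compact}, it applies to $S$ on the intersection of $P$ with a large closed ball. Let $q$ be a fixed point and $(\bu,p,\theta)$ its state, so that $q=p$.

\textit{(i)} Set $t:=-p$. By~\eqref{eq:equilibrium} and~\eqref{eq:friction}, for all $\bv\in V$:
\[
E_p(\bv)+\langle p,v_n\rangle-E_p(\bu)-\langle p,u_n\rangle=\tfrac12a(\bv-\bu,\bv-\bu)+G(v_m-h)\geq0,
\]
with $G$ as in the proof of Proposition~\ref{prop:state}. Hence $A^\alpha t=u_n$. By~\eqref{eq:contact}, $\langle\hat t-t,u_n-g\rangle=\langle\hat t,u_n-g\rangle\geq0$ for all $\hat t\in K$.

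\textit{(ii)} Set $t_n:=-p-\alpha\theta$ and $t_t:=\theta$. The first line is then~\eqref{eq:equilibrium}. From $-f_+p\leq\theta\leq f_-p$, we get:
\[
-t_n\geq(1-\alpha^+f_+-\alpha^-f_-)\,p=\frac p{1+|\alpha|f}\geq0,\qquad
-ft_n\pm t_t=(1\pm\alpha f)\,\mu_\pm\geq0.
\]
The functionals $-t_n$ and $\mu_\pm$ lie between $0$ and $Cp$, so they vanish on $g-u_n$ by~\eqref{eq:contact}. Only the last equality in~\textit{(ii)} is left to check. Since $u_t-w=(u_m-h)-\alpha(g-u_n)$, we have:
\[
0\leq(u_t-w)^\pm\leq(u_m-h)^\pm+C(g-u_n).
\]
With~\eqref{eq:friction}, this gives $\langle\mu_\pm,(u_t-w)^\pm\rangle=0$. As $0\leq-ft_n\pm t_t\leq2\mu_\pm$, it follows that $\langle-ft_n\pm t_t,(u_t-w)^\pm\rangle=0$. The sum of these two identities is the required equality.\qed

\section{Proof of Theorem~\ref{thm:compact}}
\label{sec:compact}

We first write down the response of a homogeneous half-plane to a normal point force. We then use it as a test function in the bounded body.

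\subsection{Flamant's solution in the half-plane}

Fix $x\in\partial\Omega$. We use coordinates $y=(y_1,y_2)$ with origin $x$ and axes $\btau(x),\bn(x)$, and we set $\Pi:=\{y_2<0\}$. Points of $\Pi$ are written $y=r\be$, with $\be=(\cos\omega,-\sin\omega)$ and $0<\omega<\pi$. Let $\bk:=-\bM(x)^{-1}\bn(x)$. Since $Y$ is even in $\be$, Definition~\ref{def:alpha} gives:
\begin{equation}
\label{eq:k}
\bk\cdot\bmm(x)=0,\qquad\qquad-\int_0^\pi Y(x,\be)\,(\bk\cdot\be)\,\be\dd\omega=\bn(x).
\end{equation}

\begin{lemm}
\label{lem:Flamant}
There is a smooth function $\bb:[0,\pi]\to\mathbb R^2$, bounded uniformly in $x$, such that the fields:
\[
\bPhi(r\be):=\bk\log r+\int_0^\omega\bb,\qquad\qquad\bPhi_\delta(y):=\bPhi(y_1,y_2-\delta)\quad(\delta>0),
\]
have the following property. If $\bv\in H^1(\Pi;\mathbb R^2)$ has bounded support, and $0$ is a Lebesgue point of its trace with value $\bv(0)$, then:
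\begin{equation}
\label{eq:reproducing}
\lim_{\delta\to0+}\int_\Pi\eps(\bv):\bL(x)\eps(\bPhi_\delta)\dd y=\bv(0)\cdot\bn(x).
\end{equation}
\end{lemm}

\pf Let $\be':={\rm d}\be/{\rm d}\omega$. By the definition of $Y$, the symmetric matrix:
\[
\bX:=Y(x,\be)\,(\bk\cdot\be)\,\bL(x)^{-1}(\be\otimes\be)-\bk\odot\be
\]
satisfies $\be\cdot\bX\be=0$. Hence $\bX=\bb\odot\be'$, where $\bb:=2(\be\cdot\bX\be')\,\be+(\be'\cdot\bX\be')\,\be'$. With this choice of $\bb$:
\[
\nabla\bPhi=\frac{\bk\otimes\be+\bb\otimes\be'}r,\qquad\qquad
\bL(x)\eps(\bPhi)=\frac{Y(x,\be)\,(\bk\cdot\be)}r\,\be\otimes\be.
\]
In polar coordinates centered at $(0,\delta)$, the half-plane $\Pi$ is $\{r>\delta/\sin\omega\}$, and $\eps(\bv):(\be\otimes\be)=\partial_r(\bv\cdot\be)$. Integrating along the rays, we obtain, for smooth $\bv$ and then by density:
\begin{equation}
\label{eq:rays}
\int_\Pi\eps(\bv):\bL(x)\eps(\bPhi_\delta)\dd y=-\int_0^\pi Y(x,\be)\,(\bk\cdot\be)\;\be\cdot\bv(\delta\cot\omega,0)\dd\omega.
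\end{equation}
By~\eqref{eq:k} and the substitution $s=\delta\cot\omega$, the right-hand side differs from $\bv(0)\cdot\bn(x)$ by at most:
\[
C\int_{\mathbb R}\frac\delta{s^2+\delta^2}\,\bigl|\bv(s,0)-\bv(0)\bigr|\dd s.
\]
This Poisson integral tends to zero, because $0$ is a Lebesgue point.\qed

\begin{rem}
\label{rem:alpha}
For smooth $\bv$, the computation~\eqref{eq:rays} is also valid with $\delta=0$. It says that $\bPhi$ is a displacement of the half-plane under the point force $\bn(x)$ at the origin. Its boundary value is $\bk\log|y_1|$ plus a constant on each half-line. In~\cite[Theorem~3.1 and Definition~3.8]{BI}, the coefficient of this logarithm is denoted by $-(\mathscr C_1\bn+\mathscr C_2\btau)$, and $\alpha$ is defined as $\mathscr C_2/\mathscr C_1$. Thus $\mathscr C_1=\bn\cdot\bM^{-1}\bn$ and $\mathscr C_2=\btau\cdot\bM^{-1}\bn$, and the two definitions of $\alpha$ agree. In particular, Definition~\ref{def:alpha} gives the critical friction coefficient $1/|\alpha|$ in closed form.
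\end{rem}

\subsection{The bounded body}

If $|\theta|\leq q$, then by~\eqref{eq:dominated} and the Riesz representation theorem, $\theta$ and $q$ act on Lipschitz functions on $\partial\Omega$ as finite measures on $\partial\Omega$. The measure $q$ dominates the total variation of $\theta$. We set:
\[
[\theta]:=\sup\bigl\{|\theta(I)|\bigm|I\text{ is an arc of }\partial\Omega\bigr\}.
\]

\begin{lemm}
\label{lem:pointwise}
If $\theta\in H^*$ satisfies $|\theta|\leq q$ for some $q\in P$, then:
\[
\|L\theta\|_{L^\infty(\Gamma_C)}\leq C\bigl([\theta]+\|\bU\theta\|_{W^{1,1}(\Omega)}\bigr),
\]
where $C$ depends neither on $\theta$ nor on $q$.
\end{lemm}

\pf Set $\bv:=\bU\theta$. Almost every $x\in\Gamma_C$ is a Lebesgue point of the trace of $\bv$. Fix such a point and use the coordinates of the previous subsection. All constants below are independent of $x$ and of $\delta\in\left]0,1\right[$.

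\step{1}{The test function.}
Since $\Omega$ is bounded and $C^{1,1}$ and $\operatorname{dist}(\Gamma_U,\Gamma_C)>0$, there is a radius $R\in\left]0,1\right[$, independent of $x$, and a chart on the disc $B_R:=\{|y|<R\}$:
\[
\Psi(y):=\bigl(y_1,y_2+\gamma(y_1)\bigr),\qquad\gamma(0)=\gamma'(0)=0,\qquad|\gamma''|\leq C,
\]
such that $\Psi(B_R)\cap\Gamma_U=\varnothing$ and $\Psi(B_R)\cap\Omega=\Psi(D)$, where $D:=B_R\cap\Pi$. Fix $\zeta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$. Define $\bphi$ by $\bphi\circ\Psi=\zeta\bPhi_\delta$ on $D$, and extend it by zero to $\Omega$. It is Lipschitz and belongs to $V$. For $y\in\overline D\setminus\{0\}$, we have $|y|\leq|y-(0,\delta)|\leq2$, and so:
\begin{equation}
\label{eq:bounds}
|\bPhi_\delta(y)|\leq C\bigl(1+\bigl|\log|y|\bigr|\bigr),\qquad|\nabla\bPhi_\delta(y)|\leq C/|y|.
\end{equation}
We now estimate the two sides of the identity $a(\bv,\bphi)=\langle\theta,\varphi_m\rangle$.

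\step{2}{The volume term.}
Let $\tilde\bv:=\bv\circ\Psi$. On $D$, we have $\det\nabla\Psi=1$ and $|(\nabla\Psi)^{-1}-\mathbf{Id}|+|\bL\circ\Psi-\bL(x)|\leq C|y|$. A change of variables and~\eqref{eq:bounds} therefore give:
\[
\Bigl|a(\bv,\bphi)-\int_D\eps(\tilde\bv):\bL(x)\eps(\zeta\bPhi_\delta)\Bigr|
\leq C\int_D|y|\,|\nabla(\zeta\bPhi_\delta)|\,|\nabla\tilde\bv|\leq C\|\bv\|_{W^{1,1}(\Omega)}.
\]
Moving $\zeta$ from $\bPhi_\delta$ to $\tilde\bv$ changes the integrand on the left by:
\[
(\tilde\bv\odot\nabla\zeta):\bL(x)\eps(\bPhi_\delta)-\eps(\tilde\bv):\bL(x)(\bPhi_\delta\odot\nabla\zeta).
\]
This is bounded by $C(|\tilde\bv|+|\nabla\tilde\bv|)$, because $\nabla\zeta$ vanishes on $B_{R/2}$. Hence:
\begin{equation}
\label{eq:volume}
\Bigl|a(\bv,\bphi)-\int_\Pi\eps(\zeta\tilde\bv):\bL(x)\eps(\bPhi_\delta)\Bigr|\leq C\|\bv\|_{W^{1,1}(\Omega)}.
\end{equation}

\step{3}{The boundary term.}
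The value of $\varphi_m$ at the boundary point $\Psi(s,0)$ is:
\[
\psi(s):=\bc(s)\cdot\bPhi(s,-\delta),\qquad\text{where}\quad\bc(s):=\zeta(s,0)\,\bmm(\Psi(s,0)).
\]
The function $\bc$ is Lipschitz, and $\bc(0)\cdot\bk=0$ by~\eqref{eq:k}. Hence $|\bc(s)\cdot\bk|\leq C|s|$. This is where the choice of $\alpha$ is used. At the point $(s,-\delta)$, we have $r^2=s^2+\delta^2$ and $\cot\omega=s/\delta$, so that:
\[
|\psi'(s)|=\Bigl|\bc'(s)\cdot\bPhi(s,-\delta)+\frac{s\,\bc(s)\cdot\bk-\delta\,\bc(s)\cdot\bb(\omega)}{s^2+\delta^2}\Bigr|
\leq C\Bigl(1+\bigl|\log|s|\bigr|+\frac\delta{s^2+\delta^2}\Bigr).
\]
Thus $\int_{-R}^R|\psi'|\leq C$. Let $I_s$ be the arc $\Psi(\left]s,R\right[\times\{0\})$. As $\psi$ has compact support in $\left]-R,R\right[$, Fubini's theorem gives:
\begin{equation}
\label{eq:boundary}
|\langle\theta,\varphi_m\rangle|=\Bigl|\int_{-R}^R\psi'(s)\,\theta(I_s)\dd s\Bigr|\leq C[\theta].
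\end{equation}

\step{4}{Conclusion.}
By~\eqref{eq:volume} and~\eqref{eq:boundary}, the integral over $\Pi$ in~\eqref{eq:volume} is at most $C([\theta]+\|\bv\|_{W^{1,1}(\Omega)})$ in absolute value. By Lemma~\ref{lem:Flamant} applied to $\zeta\tilde\bv$, it converges to $v_n(x)=L\theta(x)$ as $\delta\to0+$.\qed

\noindent\textbf{Proof of Theorem~\ref{thm:compact}.}
Set $\bv^i:=\bU\theta^i$. Lemma~\ref{lem:pointwise} applies to $\theta^i$, and also to $\theta^i-\theta^l$ since $|\theta^i-\theta^l|\leq q^i+q^l$. It therefore suffices to find a subsequence along which $[\theta^i-\theta^l]$ and $\|\bv^i-\bv^l\|_{W^{1,1}(\Omega)}$ tend to zero as $i,l\to\infty$. Constants may now depend on $\sup_i\|q^i\|_{H^*}$.

\step{1}{Convergence of the tractions on arcs.}
For $x\in\partial\Omega$ and $0<\rho<1$, consider the logarithmic cut-off:
\[
\chi(y):=\min\Bigl\{1,\Bigl(\frac{\log|y-x|}{\log\rho}\Bigr)^+\Bigr\}.
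\]
It equals $1$ on $B_\rho(x)$, vanishes outside $B_1(x)$, and satisfies $\int_{\mathbb R^2}|\nabla\chi|^2=2\pi/|\log\rho|$. By the Poincar\'e and trace inequalities, every arc $I\subset B_\rho(x)$ satisfies:
\[
|\theta^i(I)|\leq\langle q^i,\chi\rangle\leq C\|\chi\|_H\leq C|\log\rho|^{-1/2}.
\]
The boundary $\partial\Omega$ consists of finitely many closed curves, which we parametrize by arc length. By the last estimate, the measures $\theta^i$ have no atoms, and on each curve their primitives $s\mapsto\theta^i([0,s])$ are equicontinuous and uniformly bounded. By the Arzel\`a-Ascoli theorem, the primitives converge uniformly along a subsequence. Along that subsequence, $[\theta^i-\theta^l]\to0$.

\step{2}{Convergence of the displacements in $W^{1,1}$.}
By~\eqref{eq:dominated}, the sequence $(\theta^i)$ is bounded in $H^*$, so $(\bv^i)$ is bounded in $V$. By Rellich's theorem, a further subsequence converges in $L^2(\Omega)$. For the gradients, we use Caccioppoli's argument. Let $\bv:=\bv^i-\bv^l$ and $d:=\operatorname{dist}(\cdot,\partial\Omega)$. The field $d^2\bv$ has zero trace, so $a(\bv,d^2\bv)=0$ by~\eqref{eq:defU}. Hence:
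\[
a(d\bv,d\bv)=a(\bv,d^2\bv)+\int_\Omega(\bv\odot\nabla d):\bL(\bv\odot\nabla d)\leq C\|\bv\|_{L^2}^2,
\]
and Korn's inequality gives $\|d\,\nabla\bv\|_{L^2}\leq C\|\bv\|_{L^2}$. Since $d^{-1/4}\in L^2(\Omega)$, H\"older's inequality yields:
\[
\|\nabla\bv\|_{L^1}\leq\|d^{-1/4}\|_{L^2}\,\|d\,\nabla\bv\|_{L^2}^{1/4}\,\|\nabla\bv\|_{L^2}^{3/4}\leq C\|\bv\|_{L^2}^{1/4}.
\]
Therefore $\|\bv^i-\bv^l\|_{W^{1,1}(\Omega)}\to0$, which completes the proof.\qed

\end{document}
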